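\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\tr{{\rm tr}}

\begin{document}

\title{Integrability of general free boson theories on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar field with nearest neighbour couplings has Boltzmann weights that solve the
Yang--Baxter equation. We show that Yang--Baxter integrability extends to every translation
invariant free boson chain, with any number $n$ of components and quadratic couplings of any
finite range $\rho$. After grouping $(2n+1)\rho$ sites into a block, we construct from the
couplings a regular Gaussian $R$-matrix whose derivative is the Hamiltonian density. It is
unitary in real time. For harmonic lattices, massive or massless, $n\rho$ sites suffice and
the euclidean weights are positive at small rapidities. For massive chains we diagonalize
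the row-to-row transfer matrix and obtain its local charges. Finally, we prove that the
grouping cannot be avoided: for generic nearest neighbour couplings, a regular Gaussian
$R$-matrix needs blocks of at least $2\sqrt n-1$ sites. The construction also gives a
regular $R$-matrix for every free fermion chain of finite range.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Yang--Baxter equation (YBE) ties together solvable vertex models in Statistical Mechanics
and integrable quantum chains \cite{B82,F96}. A solution is called regular if, in braid form,
it reduces to the identity at equal rapidities. Its derivative at that point defines a local
Hamiltonian, and its transfer matrix supplies the local conserved charges. The converse
problem, to find an $R$-matrix for a given Hamiltonian, is much harder. Free theories are a
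natural place to pose it, since their spectrum and charges are known beforehand.

Campos, L\'opez and Sierra \cite{CLS} solved this problem for one scalar field with nearest
neighbour couplings. They found Gaussian weights, trigonometric or elliptic according to the
mass, and diagonalized the transfer matrix. Related star-triangle invariant Laplacians had
been introduced by Kenyon \cite{K02} in the massless case and by Boutillier, de Tili\`ere and
Raschel \cite{BTR} in the massive one. Bobenko and Suris \cite{BS} placed the latter in a
classification of linear integrable quad-equations, and George \cite{G19} described periodic
planar resistor networks by spectral data of higher genus. These works deal with a single field
on a planar graph. In a different direction, Links \cite{L21} obtained commuting transfer
matrices for a class of bosonic Hamiltonians from a classical YBE.

The strongest general result we know is due to Sanatani, Shiraishi and Ishii \cite{SSI}. For
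finite dimensional local spaces, they prove that a Hermitian nearest neighbour Hamiltonian has
a regular $R$-matrix of difference form exactly when it obeys the Reshetikhin condition. They
leave open the case of $R$-matrices that depend on two rapidities separately. For that case
Zhang \cite{Z26} has developed a bootstrap, based on free fermions, which recovers the known
solutions of the Hubbard and XYh chains, and whose general sufficiency is open. None of these
results decides whether a free chain with arbitrary couplings has an $R$-matrix.

Our main purpose is to show that it always has one, once a finite number of sites are grouped
into a block. We allow any number of components, any finite range, and terms that mix fields
and momenta. The dispersion relation is then a curve of arbitrarily high genus, so an elliptic
parameterization is not available. We replace it by the factorization of one scalar polynomial.
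The outcome is a closed formula for the $R$-matrix in terms of projectors on the one-particle
space, from which the YBE follows in a few lines.

Several ingredients are borrowed. Our ansatz for the one-particle transfer matrix generalizes
the eigenvalues found in \cite{CLS}. Grouping sites is standard for chains of medium range
\cite{GP21}. Deriving the YBE from two factorizations of the same product is familiar from
Yang--Baxter maps \cite{V03}. The auxiliary spaces we use are symplectic versions of the model
spaces of operator theory, or state spaces of linear systems \cite{NF,BGK}.

A second question is whether the blocks are an artifact of the method. We prove that they are
not. Already with two components, a generic nearest neighbour chain has no regular Gaussian
$R$-matrix on single sites, and the necessary block size grows without bound with the number
of components.

Section 2 defines the model, states the main result and constructs the $R$-matrix. Section 3
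treats the transfer matrix, its spectrum and its charges, and gives elementary weights for a
scalar field with couplings of any range. The lower bound on the block size is derived in
Section 4, and Section 5 collects the conclusions. Two Appendices contain the more technical
steps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general free boson model}

Each site carries $n$ fields and their momenta, ${\bf X}_j=({\bf x}_j,{\bf p}_j)$. Boldface
denotes operators on the many body Hilbert space. The Hamiltonian is
\beq
{\bf H}=\frac12\sum_{j,k}{\bf X}_j^T M_{j-k}\,{\bf X}_k\ ,\qquad
M(z)=\sum_{l=-\rho}^{\rho}M_l\,z^l\ ,
\label{H}
\eeq
where $\rho\geq1$ and the real $2n\times 2n$ matrices $M_l$ are only required to satisfy
$M_{-l}=M_l^T$. We call the chain \emph{massive} if $M(z)>0$ on the unit circle. We call it a
\emph{harmonic lattice} if $M(z)={\rm diag}(D(z),1)$, with $D(z)\geq0$ on the unit circle. The
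model of \cite{CLS} is the harmonic lattice with $n=\rho=1$ and $D(z)=m^2+2-z-z^{-1}$.

We group the sites into blocks of length
\beq
r=(2n+1)\rho\quad\hbox{in general},\qquad r=n\rho\quad\hbox{for harmonic lattices}.
\label{r}
\eeq
The main result is the following. There is a quadratic operator ${\bf h}(u,v)$ on two adjacent
blocks, with coefficients analytic near $u=v=0$, such that
\beq
{\bf H}=\sum_m{\bf h}_{m,m+1}(0,0)\ ,
\label{density}
\eeq
and such that the regular $R$-matrix
\beq
{\bf R}(u,v)=e^{-2(u-v)\,{\bf h}(u,v)}
\label{R}
\eeq
satisfies the YBE
\begin{multline}
({\bf R}(v,w)\otimes{\bf I})\,({\bf I}\otimes{\bf R}(u,w))\,({\bf R}(u,v)\otimes{\bf I})\\
=({\bf I}\otimes{\bf R}(u,v))\,({\bf R}(u,w)\otimes{\bf I})\,({\bf I}\otimes{\bf R}(v,w))\ .
\label{YBE}
\end{multline}
More precisely, there is an $\epsilon>0$, depending only on the couplings, with these properties.
\begin{itemize}
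\item[(i)] For any ${\bf H}$ and imaginary rapidities of modulus less than $\epsilon$,
${\bf R}$ is unitary and \eqref{YBE} holds. If $M(z)\geq0$ on the unit circle, this unitary
solution extends to all imaginary rapidities.
\item[(ii)] For a massive chain, \eqref{YBE} is an identity between bounded operators for real
$\epsilon>u\geq v\geq w>-\epsilon$.
\item[(iii)] For a harmonic lattice, massive or not, the kernel of ${\bf R}(u,v)$ is a strictly
positive Gaussian for $\epsilon>u>v>-\epsilon$. These Boltzmann weights satisfy \eqref{YBE} as
an identity between convergent integrals.
\end{itemize}

The proof takes place mostly in the one-particle space
${\cal V}=\ell^2(\mathbb Z)\otimes\mathbb C^{2n}$. To a sequence $\psi$ we associate the linear
operator ${\bf\Phi}(\psi)=\sum_j\psi_j^T{\bf X}_j$, so that
\beq
[{\bf\Phi}(\psi),{\bf\Phi}(\psi')]=i\langle\psi,\psi'\rangle\ ,\qquad
\langle\psi,\psi'\rangle=\sum_j\psi_j^T\,\Omega\,\psi'_j\ ,\qquad
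\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\eeq
The adjoint with respect to this bilinear form is denoted by $\#$. A map $g$ is symplectic if
$g^\#g=1$. To each $Y=-Y^\#$ there corresponds a unique Weyl ordered quadratic operator
$\widehat Y$ with $[\widehat Y,{\bf\Phi}(\psi)]={\bf\Phi}(Y\psi)$.

We identify $\psi$ with $\psi(z)=\sum_j\psi_jz^j$. Translation invariant maps are then matrix
functions of $z$, with $Y^\#(z)=\Omega^{-1}Y(1/z)^T\Omega$. In particular ${\bf H}=\widehat A$,
where
\beq
A(z)=\sum_lA_lz^l=iM(z)\,\Omega\ ,\qquad A^\#=-A\ .
\label{A}
\eeq

\subsection{A commuting family of canonical transformations}

A row of vertices passes information along the chain in one direction. We therefore look for
commuting symplectic maps $t_u(z)$ whose Fourier series contain no negative powers of $z$. The
Cayley transforms
\beq
C_u(z)=\frac{1-uA(z)}{1+uA(z)}
\eeq
commute and are symplectic by \eqref{A}, but they have poles in the unit disc. We shall remove
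these poles with a scalar factor, which cannot spoil commutativity.

Let us define
\beq
\Delta_u(z)=\big(1-u\,\tr A(z)\big)\det\big(1+uA(z)\big)=1+O(u^2)\ .
\label{Delta}
\eeq
The first factor is there to cancel the term linear in $u$. With the choice \eqref{r}, both
$z^r\Delta_u$ and $z^r\Delta_uC_u$ are polynomials in $z$. In general this follows from
$C_u=2(1+uA)^{-1}-1$ and Cramer's rule. For a harmonic lattice one has $\tr A=0$,
$A^2={\rm diag}(D,D)$ and $\Delta_u=\det(1-u^2D)$. It is then enough to write
$(1+uA)^{-1}=(1-uA)(1-u^2A^2)^{-1}$ and apply Cramer's rule to the $n\times n$ matrix $1-u^2D$.

Let ${\cal U}$ be the set of complex $u$ such that $\Delta_{su}(z)\neq0$ for all $0\leq s\leq1$
and $|z|=1$. It is open and star shaped around the origin. If $M(z)\geq0$ on the circle, the
eigenvalues of $A(z)$ are real there, and ${\cal U}$ contains the imaginary axis.

For $u\in{\cal U}$ the polynomial $z^r\Delta_u(z)$ does not vanish on the circle, and at $u=0$
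it equals $z^r$. Hence it has exactly $r$ zeros $z_1(u),\dots,z_r(u)$ in the disc,
\beq
z^r\Delta_u(z)=\Delta^+_u(z)\prod_{i=1}^r(z-z_i)\ ,
\label{WH}
\eeq
and the polynomial $\Delta_u^+$ has none in the closed disc. The power sums
$\sigma_l=\sum_iz_i^l$ are contour integrals of the logarithmic derivative of \eqref{WH}. They
are therefore analytic in ${\cal U}$, and of order $u^2$ by \eqref{Delta}. We now set
\beq
t_u(z)=b_u(z)\,C_u(z)\ ,\qquad b_u(z)=\prod_{i=1}^r\frac{z-z_i}{1-z_iz}\ .
\label{t}
\eeq
By \eqref{WH}, $t_u$ is the polynomial $z^r\Delta_uC_u$ divided by
$\Delta_u^+\prod_i(1-z_iz)$, so it has no poles in the closed disc. Moreover
$b_u(z)b_u(1/z)=1$. If $P_+$ is the projector on the sites $j\geq0$, the bounded operators
$t_u$ are thus analytic in $u\in{\cal U}$ and satisfy
\beq
t_ut_v=t_vt_u\ ,\qquad t_u^\#=t_u^{-1}\ ,\qquad P_+t_uP_+=t_uP_+\ ,
\label{tprop}
\eeq
together with
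\beq
t_u=z^r\big(1-2uA+O(u^2)\big)\ .
\label{texp}
\eeq

\subsection{Yang--Baxter equation: one-particle form}

The map $t_u$ sends the right half chain into itself. The auxiliary space will be the part of
the half chain that it leaves uncovered. The operator $P_u=t_uP_+t_u^{-1}$ is a projector with
$P_u^\#=P_u$. Equation \eqref{tprop} gives $P_+P_u=P_u$, and taking adjoints $P_uP_+=P_u$.
Therefore
\beq
\Pi_u=P_+-t_uP_+t_u^{-1}
\eeq
is a projector, with
\beq
\Pi_u^\#=\Pi_u\ ,\qquad P_+\Pi_u=\Pi_u\ ,\qquad \Pi_u\,t_uP_+=0\ .
\label{Piprop}
\eeq
The range of $\Pi_0$ is the one-particle space $E=\mathbb C^{2nr}$ of the block of sites
$0,\dots,r-1$.

We identify the range of $\Pi_u$ with $E$ by Kato's transport \cite{Kato}. Let $U_u$ solve
$\partial_uU_u=[\partial_u\Pi_u,\Pi_u]\,U_u$ in ${\cal U}$, with $U_0=1$. The generator is odd
under $\#$, so $U_u$ is symplectic. Differentiating $\Pi_u^2=\Pi_u$ gives
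$[[\partial_u\Pi_u,\Pi_u],\Pi_u]=\partial_u\Pi_u$, so $U_u\Pi_0=\Pi_uU_u$. For any matrix
$\gamma=-\gamma^\#$ on $E$, to be fixed below, the map $J_u=U_ue^{2u\gamma}:E\to{\cal V}$ then
satisfies
\beq
J_u^\#J_u=1\ ,\qquad J_uJ_u^\#=\Pi_u\ ,
\label{J}
\eeq
and $J_0$ is the inclusion.

Next we define $F_{uv}:E\oplus E\to{\cal V}$ by $F_{uv}(\xi,\eta)=J_u\xi+t_uJ_v\eta$. The two
terms are orthogonal by \eqref{Piprop}, and so
\beq
F_{uv}^\#F_{uv}=1\ ,\qquad
F_{uv}F_{uv}^\#=\Pi_u+t_u\Pi_vt_u^{-1}=P_+-t_ut_v\,P_+\,(t_ut_v)^{-1}\ .
\label{FF}
\eeq
The last expression is symmetric in $u$ and $v$, because $t_u$ and $t_v$ commute. Thus $F_{uv}$
and $F_{vu}$ are two systems of canonical coordinates on the same space. The change from one to
the other is the one-particle $R$-matrix,
\beq
g(u,v)=F_{vu}^\#F_{uv}=
\begin{pmatrix}
J_v^\#J_u & J_v^\#\,t_uJ_v\\[1mm]
J_u^\#\,t_v^{-1}J_u & J_u^\#\,t_v^{-1}t_uJ_v
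\end{pmatrix}.
\label{g}
\eeq
It is a $4nr\times4nr$ matrix, analytic on ${\cal U}\times{\cal U}$. By \eqref{FF} it is
symplectic, it equals the identity at $u=v$, and
\beq
F_{uv}=F_{vu}\;g(u,v)\ .
\label{exchange}
\eeq

To prove the YBE we consider three rapidities and the map
\beq
F_{uvw}(\xi,\eta,\zeta)=J_u\xi+t_uJ_v\eta+t_ut_vJ_w\zeta\ .
\eeq
Its three terms are again orthogonal, so it is injective. It can be written both as
$F_{uv}(\xi,\eta)+t_ut_vJ_w\zeta$ and as $J_u\xi+t_uF_{vw}(\eta,\zeta)$. Hence \eqref{exchange}
implies
\beq
F_{uvw}=F_{vuw}\,(g(u,v)\oplus1)=F_{uwv}\,(1\oplus g(v,w))\ .
\eeq
We can reverse the order of the rapidities along $uvw\to vuw\to vwu\to wvu$, or along
$uvw\to uwv\to wuv\to wvu$. Equating the results and cancelling $F_{wvu}$ we obtain
\begin{multline}
(g(v,w)\oplus1)(1\oplus g(u,w))(g(u,v)\oplus1)\\
=(1\oplus g(u,v))(g(u,w)\oplus1)(1\oplus g(v,w))\ ,
\label{ybe}
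\end{multline}
for all $u,v,w\in{\cal U}$.

It remains to identify the Hamiltonian. Since $g(u,u)=1$, near the origin we can write
$g(u,v)=e^{-2(u-v)h(u,v)}$, with $h(u,v)$ analytic and odd under $\#$. Consider a row of
vertices with horizontal variables $\xi_m$, inputs $\eta_m$ and outputs $\eta'_m$,
\beq
(\eta'_m,\xi_{m+1})=g(u,0)\,(\xi_m,\eta_m)\ .
\label{row}
\eeq
By \eqref{exchange} this means $J_u\xi_m+t_u\eta_m=\eta_m'+z^rJ_u\xi_{m+1}$. We multiply by
$z^{rm}$ and sum over $m=0,\dots,N-1$. With $\eta=\sum_mz^{rm}\eta_m$, and likewise for
$\eta'$, the sum telescopes to
\beq
J_u\xi_0+t_u\eta=\eta'+z^{rN}J_u\xi_N\ .
\label{telescope}
\eeq
The block $\alpha=g_{21}(u,0)$, which takes $\xi_m$ to $\xi_{m+1}$, is of order $u$. For small
$u$, $\xi_0=0$ and $\eta$ of finite support, the limit $N\to\infty$ therefore gives
$\eta'=t_u\eta$. On the other hand, solving \eqref{row} to first order in terms of the blocks
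of $h=h(0,0)$,
\beq
\eta'_{m+1}=\eta_m-2u\big(h_{21}\eta_{m-1}+(h_{11}+h_{22})\eta_m+h_{12}\eta_{m+1}\big)+O(u^2)\ .
\label{first}
\eeq
Comparison with \eqref{texp} shows that $A$ is the sum of the translates of $h$. This is
\eqref{density}, with ${\bf h}(u,v)=\widehat{h(u,v)}$.

The matrix $\gamma$ changes $h_{11}$ by $-\gamma$ and $h_{22}$ by $+\gamma$. Two quadratic
densities with the same sum share $h_{12}$, $h_{21}$ and $h_{11}+h_{22}$. Hence $\gamma$ can be
chosen so that ${\bf h}(0,0)$ is any prescribed Weyl ordered quadratic density of ${\bf H}$ on
two blocks. We always take it with real coefficients.

\subsection{Yang--Baxter equation: operator form}

We say that an operator ${\bf G}$ is Gaussian, and implements the symplectic matrix $g$, if
${\bf G}\,{\bf\Phi}(\psi)={\bf\Phi}(g\psi)\,{\bf G}$. Products of operators implement products
of matrices. For finitely many oscillators, let ${\cal S}$ be the semigroup generated by the
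operators $e^{-\widehat Y}$ for which the quadratic form of $\widehat Y$ has nonnegative real
part. We use the following known facts \cite{Howe,Hor,DK}.
\begin{itemize}
\item[(a)] These $e^{-\widehat Y}$ are contractions, preserve the Schwartz space, depend
strongly continuously on $Y$ and implement $e^{-Y}$. Two elements of ${\cal S}$ that implement
the same matrix agree up to a sign. The unitary elements form the metaplectic group, the double
cover of the real symplectic group.
\item[(b)] If the real part is positive definite, the kernel of $e^{-\widehat Y}$ is a nonzero
constant times $e^{-Q(y,x)}$, where $Q$ is a quadratic form with positive definite real part.
An element ${\bf G}$ of ${\cal S}$ with a kernel of this kind is of trace class, and
$|\tr\,{\bf G}|^{-2}=|\det(1-g)|$.
\end{itemize}

Take first imaginary rapidities. Then $uA$ has real coefficients, and $t_u$, $\Pi_u$ and $U_u$
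are real. The density obtained with $\gamma=0$ is therefore real, and so is $u\gamma$ for any
other real density. Hence $g(u,v)$ is a real symplectic matrix. The imaginary points of
${\cal U}$ form an interval, so $g(u,v)$ has a unique continuous lift ${\bf R}(u,v)$ to the
metaplectic group with ${\bf R}(0,0)={\bf I}$. Near the origin this lift is \eqref{R}. By
\eqref{ybe} the two sides of \eqref{YBE} are continuous lifts of the same matrix, and they
agree at the origin. This proves (i).

For a massive chain, the density ${\bf h}(0,0)$ can be chosen positive definite (see Appendix
A). The real part of ${\bf h}(u,v)$ then stays positive definite for $|u|,|v|<\epsilon$. For
real $u\geq v\geq w$ in this range, both sides of \eqref{YBE} belong to ${\cal S}$ and implement
the same matrix. They agree up to a sign, which is $+1$ by continuity from $u=v=w$. This proves
(ii). The positivity of the weights and the massless limit, which make up (iii), are proved in
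Appendix A.

The construction of $g(u,v)$ did not need the form $\langle\cdot,\cdot\rangle$ to be
antisymmetric. For a chain with $2n$ Majorana fermions per site, the anticommutator gives the
symmetric form with $\Omega=1$, and a quadratic Hamiltonian of range $\rho$ again defines a
Laurent polynomial $A=-A^\#$. Now \eqref{g} is a complex orthogonal matrix. Its lift to the
complex spin group is a matrix of size $4^{nr}$, with $r=(2n+1)\rho$, and the argument used for
(i) shows that it solves \eqref{YBE} for all $u,v,w\in{\cal U}$. It is even in the fermions, so
it remains an operator on two blocks after a Jordan--Wigner transformation. Every translation
invariant free fermion chain of finite range thus has a regular $R$-matrix. For the XY chain in
a field, a solution on single sites has long been known \cite{BaS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The row-to-row transfer matrix}

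In this section the chain is massive and periodic, with $N$ blocks and $L=rN$ sites. We take
$0<u<\epsilon$, reducing $\epsilon$ if needed so that $\|\alpha\|<1$. This condition does not
involve $L$. Writing
$R^{\,y_1y_2}_{x_1x_2}=\langle y_1,y_2|{\bf R}|x_1,x_2\rangle$, with each variable in
$\mathbb R^{nr}$, the transfer matrix is
\beq
\langle\vec y\,|{\bf T}(u)|\vec x\,\rangle=\int\prod_{m=0}^{N-1}d\zeta_m\;
R^{\,y_m\zeta_{m+1}}_{\zeta_m\,x_m}(u,0)\ ,\qquad \zeta_N=\zeta_0\ .
\label{T}
\eeq
By (b), the integrand is a Gaussian that decays in all its variables. The kernel of
${\bf T}(u)$ is therefore a nonzero decaying Gaussian. The same holds for the monodromy
operator, in which $\zeta_0$ and $\zeta_N$ are left free.

The monodromy implements the linear map $G:(\xi_0,\eta)\mapsto(\xi_N,\eta')$ defined by
\eqref{row}. Here $\xi_N-\alpha^N\xi_0$ depends only on $\eta$, so for each $\eta$ there is a
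unique $\xi_0$ with $\xi_N=\xi_0$. For this choice the auxiliary operator ${\bf\Phi}(\xi_0)$
appears on both sides of the intertwining relation. It drops out of the partial trace
\eqref{T} by cyclicity, that is, by an integration by parts.

To find $\eta'$, note that \eqref{exchange} gives $J_u=g_{11}(u,0)(1-z^r\alpha)^{-1}$, which is
regular on the unit circle. We can then evaluate \eqref{telescope} at $z^L=1$, where the two
terms with $J_u$ cancel. If $S$ is the cyclic shift by one site, we conclude that
\beq
{\bf T}(u)\,{\bf\Phi}(\eta)={\bf\Phi}\big(t_u(S)\,\eta\big)\,{\bf T}(u)\ .
\label{Tint}
\eeq

\subsection{Spectrum}

Let $p_k=2\pi k/L$, and let $\omega_{k\nu}$, with $\nu=1,\dots,n$, be the positive eigenvalues
of $A(e^{ip_k})$. The corresponding eigenvectors define the creation operators
${\bf a}^\dagger_{k\nu}$ of ${\bf H}$. Equation \eqref{Tint} becomes
${\bf T}{\bf a}^\dagger_{k\nu}=\lambda_{k\nu}{\bf a}^\dagger_{k\nu}{\bf T}$ and
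${\bf a}_{k\nu}{\bf T}=\lambda_{k\nu}{\bf T}{\bf a}_{k\nu}$, with
\beq
\lambda_{k\nu}=b_u(e^{ip_k})\,\frac{1-u\,\omega_{k\nu}}{1+u\,\omega_{k\nu}}\ .
\label{lambda}
\eeq
The second relation shows that the ground state is an eigenvector, with some eigenvalue
$\Lambda_0$. The first one then shows that the state with occupation numbers $n_{k\nu}$ has
eigenvalue
\beq
\Lambda=\Lambda_0\prod_{k,\nu}\lambda_{k\nu}^{\,n_{k\nu}}\ .
\label{Lambda}
\eeq
In particular the transfer matrices commute with each other and with ${\bf H}$. Since ${\bf T}$
is nonzero and of trace class, $\Lambda_0\neq0$ and $|\lambda_{k\nu}|<1$.

We obtain $|\Lambda_0|$ by computing the trace in two ways. From \eqref{Lambda},
$\tr\,{\bf T}=\Lambda_0/\prod(1-\lambda_{k\nu})$. This is also the full trace of the monodromy,
which belongs to ${\cal S}$ up to a phase, because permutations of blocks are metaplectic up to
a phase. Using (b) and a Schur complement,
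\beq
|\tr\,{\bf T}|^{-2}=|\det(1-G)|=|\det(1-\alpha^N)|\;|\det(1-t_u(S))|\ .
\eeq
The eigenvalues of $t_u(S)$ are $\lambda_{k\nu}^{\pm1}$, and hence
\beq
|\Lambda_0|^2=\frac{\prod_{k,\nu}|\lambda_{k\nu}|}{|\det(1-\alpha^N)|}\ .
\eeq
For a harmonic lattice the kernel and the ground state are positive, so $\Lambda_0>0$. In
addition $b_u$ has real coefficients, so $|b_u|=1$ on the circle. The free energy of the vertex
model, per site and per row, is then
\beq
-\lim_{L\to\infty}\frac{\log\Lambda_0}{L}
=\sum_{\nu=1}^n\int_0^{2\pi}\frac{dp}{2\pi}\;{\rm artanh}\big(u\,\omega_\nu(p)\big)\ .
\eeq

\subsection{Conserved charges}

Let $e^{i{\bf P}}$ be the translation by one site. Taking the logarithm of \eqref{lambda} and
\eqref{Lambda} we find, up to a multiple of the identity,
\beq
\log{\bf T}(u)=ir{\bf P}-2\sum_{l\geq0}\frac{u^{2l+1}}{2l+1}\,{\bf Q}_{2l+1}
+i\sum_{l\geq1}\frac{\sigma_l(u)}{l}\,{\bf Q}_{2l}\ ,
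\label{logT}
\eeq
where ${\bf Q}_{2l+1}$ and ${\bf Q}_{2l}$ are the quadratic operators associated with
$A^{2l+1}$ and $-i(S^l-S^{-l})$. Their eigenvalues are
\beq
\langle{\bf Q}_{2l+1}\rangle=\sum_{k,\nu}\Big(n_{k\nu}+\frac12\Big)\omega_{k\nu}^{2l+1}\ ,\qquad
\langle{\bf Q}_{2l}\rangle=2\sum_{k,\nu}n_{k\nu}\sin(lp_k)\ ,
\eeq
and ${\bf Q}_1={\bf H}$. By \eqref{WH}, $-\sigma_l/l$ is the coefficient of $z^{-l}$ in
$\log\Delta_u(z)$. It contains $u^j$ only if $j\geq2$ and $j\rho\geq l$. The coefficient of
$u^j$ in \eqref{logT} is therefore a local charge, which couples sites at distance at most
$j\rho$.

\subsection{A scalar field with couplings of arbitrary range}

For a harmonic lattice with $n=1$ the blocks have $r=\rho$ sites. This is the least possible
when $D$ has range exactly $\rho$, since \eqref{density} only couples adjacent blocks. In this
case a vertex that generates ${\bf T}(u)$ can be written in elementary terms. The zeros of
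$\Delta_u$ come in pairs $z_i^{\pm1}$, so that
\beq
1-u^2D(z)=f(z)f(1/z)\ ,\qquad f(z)=\sum_{l=0}^\rho f_lz^l=f_0\prod_{i=1}^\rho(1-z_iz)\ ,
\eeq
with real $f_l$. We set $f_l=0$ outside this range, and define the $\rho\times\rho$ matrices
$(\Theta_0)_{jk}=f_{j-k}$ and $(\Theta_1)_{jk}=f_{\rho+j-k}$. The weights are
\begin{multline}
W^{\,y_1y_2}_{x_1x_2}=\exp\frac1u\Big[-\frac12\big(x_1^2+x_2^2+y_1^2+y_2^2\big)\\
+x_1^T\Theta_0y_1+x_2^T\Theta_0y_2+x_2^T\Theta_1x_1+y_2^T\Theta_1y_1\Big]\ .
\label{W}
\end{multline}
When they are inserted in \eqref{T}, the horizontal variables enter the exponent as
$u^{-1}[-\zeta^2+\zeta^T(f(S)y+S^\rho f(S^{-1})x)]$. We integrate over them and use
$z^\rho f(1/z)^2=(1-u^2D)\,b_u$. The result is proportional to
\beq
\exp\Big(-\frac1{4u}\big[x^T(1+u^2D)x+y^T(1+u^2D)y-2\,y^T(1-u^2D)\,b_u(S)\,x\big]\Big)\ .
\eeq
This kernel is the rotation $x\mapsto b_u(S)x$, followed by the euclidean propagator of each
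normal mode during a time $\beta$ with $e^{-\beta\omega}=(1-u\omega)/(1+u\omega)$. By
\eqref{lambda} and \eqref{Lambda} it is proportional to ${\bf T}(u)$. The same computation shows
that the weights \eqref{W} give commuting transfer matrices in the whole interval
$0<u<1/\omega_{\rm max}$.

For $\rho=1$ we put $u^{-2}=(c+c^{-1})^2+m^2$ with $0<c<1$. Then $f_0=u/c$, $f_1=uc$ and
$z_1=-c^2$. Up to normalization, \eqref{W} and \eqref{lambda} become the vertex and the
eigenvalues of \cite{CLS}, with $c$ the anisotropy of the lattice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The size of the blocks}

We now show that blocks are needed even for $\rho=1$. In homogeneous coordinates, with
$z=s_1/s_0$ and $\omega=s_2^2/(s_0s_1)$, the dispersion relation $\det(\omega-A(z))=0$ defines
the plane curve
\beq
\Gamma:\quad\det\big(s_2^2-A_1s_1^2-A_0s_0s_1-A_{-1}s_0^2\big)=0\ ,
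\eeq
of degree $\delta=4n$. It avoids the point $(0:0:1)$, so the function $z$ has degree $\delta$ on
$\Gamma$. We call the chain generic if $\Gamma$ is smooth and $\tr A_1\neq0$. This excludes only
a proper algebraic subset of the couplings (see Appendix B).

Let $g(u,v)$ be any solution of \eqref{ybe} on blocks of $r$ sites, analytic near the origin,
with $g(u,u)=1$ and with a density that sums to ${\bf H}$. This is what we mean by a regular
Gaussian $R$-matrix for ${\bf H}$, and $r$ is no longer given by \eqref{r}. We claim that for a
generic chain
\beq
r\geq2\sqrt n-1\ .
\label{lower}
\eeq
In particular $r=1$ is impossible for $n\geq2$. The idea is that the eigenvalues of a row of
vertices define a function of low degree on $\Gamma$, and such functions are too rigid to
contain the energy $\omega$ in their first order variation.

For small $u$, the recursion \eqref{row} on the infinite line has a unique square summable
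solution for each square summable input. In terms of $Z=z^r$ and the blocks of $g(u,0)$, it
gives $\eta'=\tau_u\eta$ with
\beq
\tau_u(Z)=g_{12}+Z\,g_{11}(1-Zg_{21})^{-1}g_{22}\ .
\eeq
Running the recursion backwards with $\bar g=g(u,0)^{-1}$,
\beq
\tau_u(Z)^{-1}=\bar g_{21}+Z^{-1}\bar g_{22}(1-Z^{-1}\bar g_{12})^{-1}\bar g_{11}\ .
\eeq
The off-diagonal blocks are of order $u$. Hence $\tau_u$ is bounded for $|Z|\leq1$, and
$\tau_u^{-1}$ is bounded for $|Z|\geq1$. By \eqref{first},
$\tau_u=Z(1-2u{\cal A}(Z)+O(u^2))$. Here ${\cal A}(Z)$ is $A$ written in blocks, and it is
similar to the direct sum of the $A(z)$ with $z^r=Z$.

Let $\eta$ pass through a row with rapidity $v$ and then through a row with rapidity $u$.
Equation \eqref{ybe} at $w=0$ says that applying $g(u,v)$ to each pair of horizontal variables
gives a solution for the rows in the opposite order, with the same input and output. Thus
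$\tau_u\tau_v=\tau_v\tau_u$. Differentiating at $v=0$ we see that $\tau_u$ commutes with
${\cal A}$.

The spectrum of ${\cal A}(Z)$ is simple except at finitely many $Z$. Indeed, the smooth plane
curve $\Gamma$ is irreducible, so $\det(\omega-A(z))$ is an irreducible monic polynomial in
$\omega$ over $\mathbb C(z)$, and it has no repeated roots. If it shared a root with
$\det(\omega-A(\kappa z))$ for some $\kappa^r=1$, the two polynomials would coincide. Since
$\tr A(z)=(z-z^{-1})\,\tr A_1$, this forces $\kappa=1$.

It follows that $\tau_u$ is diagonal in the eigenbasis of ${\cal A}$. Its eigenvalue is a
rational function $\varphi_u$ on $\Gamma$, with
\beq
\varphi_u=z^r\big(1-2u\,\omega+O(u^2)\big)
\label{phi}
\eeq
uniformly on a small disc of $\Gamma$ where the spectrum is simple and $z\neq0,\infty$. By the
bounds on $\tau_u^{\pm1}$, the function $\varphi_u$ has no poles over $|z|\leq1$ and no zeros
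over $|z|\geq1$. Over $|z|=1$ we have $|\varphi_u-z^r|\leq\|\tau_u-Z\|<1$. By Rouch\'e's theorem
$\varphi_u$ has as many zeros as $z^r$, so its degree is $\delta r$.

Suppose now that \eqref{lower} fails, that is, $(r+1)^2<\delta$. Then every rational function of
degree $\delta r$ on $\Gamma$ is a ratio of two homogeneous polynomials of degree $r$ (see
Appendix B). We write $\varphi_u=Y_1/Y_2$, normalizing the coefficient vector of $Y_2$ to unit
length. Equation \eqref{phi} reads
\beq
s_0^rY_1-s_1^rY_2=-2u\,\frac{s_2^2}{s_0s_1}\,s_1^rY_2+O(u^2)\ .
\label{forms}
\eeq
Since $2r<\delta$, homogeneous polynomials of degree at most $2r$ are determined by their values
on the disc, and convergence there is convergence of coefficients. Along a sequence $u\to0$ the
$Y_i$ have limits $\bar Y_i$, with $\bar Y_2\neq0$ and $s_0^r\bar Y_1=s_1^r\bar Y_2$. Hence
$\bar Y_2=k\,s_0^r$ for a constant $k\neq0$. Dividing \eqref{forms} by $u$ we obtain
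\beq
\frac{s_0^rY_1-s_1^rY_2}{u}\;\longrightarrow\;-2k\,s_0^{r-1}s_1^{r-1}s_2^2\ .
\eeq
Every monomial on the left is divisible by $s_0^r$ or by $s_1^r$, while the monomial on the
right is divisible by neither. This contradiction proves \eqref{lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

Every translation invariant free boson chain of finite range has a regular Gaussian $R$-matrix
on blocks of finitely many sites, and the same is true for free fermions. The solution is
obtained from the couplings through the factorization \eqref{WH} and formula \eqref{g}. Harmonic
lattices give vertex models with positive weights, and the transfer matrix of \cite{CLS} is the
case $n=\rho=1$. For generic nearest neighbour bosonic chains, the smallest block size that
admits a Gaussian solution satisfies
\beq
2\sqrt n-1\;\leq\;r_{\rm min}\;\leq\;2n+1\ .
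\eeq
The existence of such a solution on single sites is therefore a special property, which generic
chains with several components do not have.

Some questions remain open. We have not determined the exact growth of $r_{\rm min}$, and the
lower bound says nothing about $R$-matrices that are not Gaussian. The one-particle YBE holds on
the whole domain ${\cal U}$, but the positivity of the two-rapidity weights has been proved only
for small rapidities, that is, for strongly anisotropic lattices. Finally, we have not imposed
the difference property or crossing symmetry, so we make no claim about relativistic
$S$-matrices such as those of \cite{CLS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix A}

We first construct a positive density. The matrix Fej\'er--Riesz theorem \cite{RR} states that a
matrix Laurent polynomial of range $\rho$, nonnegative on the unit circle, equals
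$B(z)^\dagger B(z)$ there for some $B(z)=\sum_{l=0}^\rho B_lz^l$. For a massive chain we apply
it to $M(z)-\mu$, with $\mu>0$ small. Since $r\geq\rho$, the real quadratic form
\beq
\frac12\sum_{j=r}^{2r-1}\Big|\sum_{l=0}^\rho B_lX_{j-l}\Big|^2
+\frac\mu4\sum_{j=0}^{2r-1}|X_j|^2
\eeq
involves only two blocks. It is positive definite, and its translates by whole blocks add up to
\eqref{H}. For a harmonic lattice we factorize $D(z)-\mu$ instead and take
\beq
\frac14\sum_{j=0}^{2r-1}\big(p_j^2+\mu\,x_j^2\big)
+\frac12\sum_{j=r}^{2r-1}\Big|\sum_{l=0}^\rho B_lx_{j-l}\Big|^2\ ,
\label{hharm}
\eeq
with $\mu>0$ in the massive case and $\mu=0$ otherwise.

Next we prove (iii) for a massive harmonic lattice. Consider the vectors $\psi$ with real
components along ${\bf x}$ and imaginary components along ${\bf p}$. They are those for which
${\bf\Phi}(\psi)$ is a real differential operator. This real subspace is preserved by $A$, and
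hence for real $u$ by $t_u$, $\Pi_u$ and $U_u$. It is therefore preserved by the matrix $h$
obtained with $\gamma=0$. It is also preserved by the matrix of the density \eqref{hharm}, and
thus by $\gamma$. By \eqref{exchange} the same holds for $g(u,v)$ and $h(u,v)$ at real
rapidities, so ${\bf h}(u,v)$ is a real differential operator.

For $u>v$, the kernel of $e^{-(u-v){\bf h}(u,v)}$ is then real. By (b) it never vanishes, so it
has constant sign. The operator ${\bf R}(u,v)$ is its square, and has a strictly positive
Gaussian kernel. The integrals in \eqref{YBE} converge by (b).

For a massless lattice we replace $D$ by $D+\mu$, with $0\leq\mu\leq1$, and use \eqref{hharm}
with the factor $B$ of $D$. In a neighbourhood of the origin that does not depend on $\mu$,
${\bf h}(u,v)$ is a real differential operator, analytic in $(u,v)$ and continuous in $\mu$. Its
second order part is close to $\frac14\sum_j{\bf p}_j^2$. With $s=2(u-v)>0$, the Mehler formula
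\cite{Hor} gives the kernel of \eqref{R} in the form
\beq
\frac{C}{s^{\,nr}}\,\exp\Big(-\frac{(y-x)^TK\,(y-x)}{s}-V(y,x)\Big)\ ,
\qquad x,y\in\mathbb R^{2nr}\ .
\label{mehler}
\eeq
The constant $C>0$, the matrix $K=1+O(\epsilon)$ and the quadratic form $V$ are real, bounded,
analytic in $(u,v)$ and continuous in $\mu$. The short time formula \eqref{mehler} needs only the
positivity of the second order part, and we take it as the meaning of \eqref{R} when
${\bf h}(u,v)$ is not positive.

On either side of \eqref{YBE}, each of the three integration variables is tied to an external
variable by the first term in the exponent of \eqref{mehler}. The quadratic form in the
integration variables is therefore bounded below by $k_1/\epsilon-k_2$ times the identity, with
$k_1>0$ and $k_2$ independent of $\mu$ and $\epsilon$. For small $\epsilon$ both sides are thus
convergent, continuous in $\mu$, and analytic on the connected set $\epsilon>u>v>w>-\epsilon$.
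For each $\mu>0$ they agree near the origin by (ii), and hence on the whole set. The limit
$\mu\to0$ completes the proof of (iii).

\section*{Appendix B}

We show that $\Gamma$ is smooth outside a proper algebraic subset of the couplings. We may allow
the couplings to be complex, because a nonzero polynomial cannot vanish at all real points.
Splitting $M_1=M_s+M_a$ into its symmetric and antisymmetric parts,
\beq
M(z)=M_0+(z+z^{-1})M_s+(z-z^{-1})M_a\ .
\eeq
For generic couplings, each of the matrices $A_{\pm1}$ and $A(\pm1)$ has distinct nonzero
eigenvalues. Each of the lines $z=0,\infty,\pm1$ then meets $\Gamma$ in $4n$ distinct points,
which must be smooth.

For any other value of $z$, the unconstrained matrix $M(z)$ and the symmetric matrix $M_s$ are
linear coordinates on the space of couplings. Let $\chi=\det(\omega-A(z))$. A singular point of
$\Gamma$ requires $\chi=\partial_\omega\chi=\partial_z\chi=0$ if $\omega\neq0$, and
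$\chi=\partial_z\chi=0$ if $\omega=0$.

We fix $(z,\omega)$ and count conditions. The equation $\chi=0$ defines an irreducible
hypersurface in the space of matrices $M(z)$, on which $\partial_\omega\chi$ does not vanish
identically. The locus where $\omega-A(z)$ has corank at least two has codimension four. Where
the corank is one, $\partial_z\chi$ is a nonzero multiple of $e_L^TM'(z)\Omega\,e_R$, with $e_L$
and $e_R$ the left and right null vectors. Since $M'(z)=(1-z^{-2})M_s+(1+z^{-2})M_a$, this is a
nonconstant function of $M_s$ at fixed $M(z)$. A singularity thus costs three conditions at each
point of the two dimensional family $\omega\neq0$, and two conditions at each point of the one
dimensional family $\omega=0$. The couplings with singular $\Gamma$ have therefore positive
codimension. So do those with $\tr A_1=i\,\tr(M_a\Omega)=0$.

Finally, let $\varphi$ be a rational function of degree $\delta r$ on a smooth plane curve
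$\Gamma$ of degree $\delta>(r+1)^2$. We show that $\varphi$ is a ratio of homogeneous
polynomials of degree $r$. The argument is the standard vector bundle method described by
Lazarsfeld \cite{Laz}.

Write $\varphi=\theta_1/\theta_2$, where $\theta_1$ and $\theta_2$ are sections without common
zeros of a line bundle ${\cal L}$ of degree $\delta r$ on $\Gamma$. The kernel ${\cal F}$ of the
surjection
\beq
{\cal O}_{\mathbb P^2}\oplus{\cal O}_{\mathbb P^2}\to{\cal L}\ ,\qquad
(Y_1,Y_2)\mapsto Y_1\theta_2-Y_2\theta_1\ ,
\eeq
is a vector bundle of rank two on $\mathbb P^2$, with Chern classes $c_1=-\delta$ and
$c_2=\delta r$ \cite{Laz}. Since $\delta>(r+1)^2\geq4r$, we have $c_1^2>4c_2$. By Bogomolov's
theorem \cite{Bog,Laz} such a bundle is unstable, which here means that ${\cal F}(e)$ has a
nonzero section for some integer $e<\delta/2$.

Take the least such $e$, which is nonnegative because ${\cal F}$ is a subsheaf of a trivial
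bundle. The section cannot vanish along a curve, since dividing by the equation of that curve
would lower $e$. Its zeros are thus isolated, and their number is
\beq
c_2({\cal F}(e))=\delta r-e(\delta-e)\geq0\ .
\eeq
If $r+1\leq e<\delta/2$, we would have
$e(\delta-e)\geq(r+1)(\delta-r-1)=\delta r+\delta-(r+1)^2>\delta r$. Hence $e\leq r$. The
section is a nonzero pair $(Y_1,Y_2)$ of homogeneous polynomials of degree $e$, with
$Y_1=\varphi\,Y_2$ on $\Gamma$. A nonzero polynomial of degree $e<\delta$ cannot vanish on
$\Gamma$, so $Y_2\neq0$ and $\varphi=Y_1/Y_2$. Multiplying both polynomials by $s_0^{\,r-e}$
gives the statement used in Section 4.

\end{document}
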